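\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cspa}{\overline{span}}

\begin{document}
\title[Gauge-invariant ideals: a short proof]
{A short proof of the classification of gauge-invariant ideals
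for $C^*$-correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Katsura's theorem that,
for an arbitrary $C^*$-correspondence $X$,
the gauge-invariant ideals of $\cO_X$ are classified by $O$-pairs.
The proof takes place in the Toeplitz algebra.
A membership criterion shows that a gauge-invariant ideal
is determined by its pair,
and the ideal with a prescribed pair is written down
as a closed linear span.
The gauge-invariant uniqueness theorem is not assumed,
and follows as a corollary.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

A $C^*$-correspondence $X$ over a $C^*$-algebra $A$
generates a Toeplitz algebra $\cT_X$ \cite{Pi}
and a distinguished quotient $\cO_X$ \cite{Ka1},
both carrying a gauge action of the circle.
If $X$ comes from an automorphism, then $\cO_X$ is the crossed product,
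and a gauge-invariant ideal can be recovered from its intersection with $A$.
In general one needs a second ideal of $A$,
which records the elements that agree with
compact operators on $X$ in the quotient.
Katsura determined the pairs of ideals that occur, called them $O$-pairs,
and proved that they classify the gauge-invariant ideals of $\cO_X$
\cite[Theorem 8.6]{Ka2}.
Our aim is a short proof of this theorem (Theorem \ref{main}),
with no restriction on $A$ or $X$.

The original proof builds a new correspondence from each pair
by a pull-back, establishes a universal property for its $C^*$-algebra,
and applies the gauge-invariant uniqueness theorem of \cite{Ka1}.
The simplest earlier proof known to us is that of Frei \cite{Fr}.
It first passes to quotient correspondences,
so as to deal with injective representations only.
It then uses Kakariadis' short proof \cite{Kk}
of the uniqueness theorem for relative Cuntz-Pimsner algebras,
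and computes the pair of each such algebra
in a quotient of the Fock representation.
Recently Mukohara and Suzuki \cite[Section 3]{MuS} gave another approach,
through a crossed product decomposition,
for faithful, non-degenerate, full and countably generated correspondences
over $\sigma$-unital algebras.

Here we stay inside $\cT_X$ and treat all pairs at once.
Let $E\colon\cT_X\to A$ be the map which takes the constant term,
and let $(I_P,I_P')$ be the pair of an ideal $P$ of $\cT_X$.
For an element $x$ of the fixed point algebra we have
$$x\in P\iff E(x)\in I_P'\ \text{ and }\ X^*xX\subset P$$
(Lemma \ref{key}).
This criterion does three jobs.
Applied to $x\in A$, it gives the relation between $I_P$ and $I_P'$.
Applied inductively,
it shows that the pair determines a gauge-invariant ideal.
Applied to the covariance relations, it singles out the $O$-pairs.
It also tells us which generators to take
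for the ideal with a prescribed pair (Definition \ref{DefQ}),
and one norm identity in $A/I$ shows that they are the right ones
(Proposition \ref{exist}).
The proof of the bijection therefore needs
no auxiliary correspondence, no reduction to the injective case,
no relative Cuntz-Pimsner algebra and no uniqueness theorem.
Nor does it use compact operators on tensor powers of $X$
or on the Fock module, which serves only to define $E$.
The assertion on intersections,
obtained in \cite{Ka2} from pull-backs of Hilbert modules,
comes from a single product (Proposition \ref{pair}).

Our contribution is this simplification,
and its ingredients have clear predecessors.
The use of an approximate unit of $\cK(X)$,
together with induction by the compressions $\xi^*x\eta$,
is taken from Kakariadis \cite{Kk}.
The last step of Proposition \ref{exist},
where a norm is constant along the levels and yet tends to zero,
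adapts an argument of Katsura \cite[Section 4]{Ka1}.
For $I=0$, the ideal in Definition \ref{DefQ} is the familiar one
defining a relative Cuntz-Pimsner algebra \cite{MS}.
That gauge-invariant ideals are detected
on the sum of $A$ and the compact operators
was observed in \cite[Section 9]{Ka2}; see also \cite[Lemma 3.1]{MuS}.

Sections \ref{SecCor} and \ref{SecToe}
contain the definitions and elementary preliminaries.
In Section \ref{SecPair} we go from ideals to pairs,
and in Section \ref{SecIdeal} from pairs to ideals.
Section \ref{SecMain} combines the two directions.
In Section \ref{SecQuot}, on which nothing earlier depends,
we check that our inverse map is the one defined in \cite{Ka2},
and identify the quotients.

\medskip

Ideals are closed and two-sided.
A product of sets, such as $XI$ or $X^*xX$,
means the closed linear span of the products of their elements.
Thus $I_1I_2=I_1\cap I_2$ for ideals $I_1,I_2$.
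We use freely that a $*$-homomorphism has closed range
and is isometric if it is injective,
and that the sum of an ideal and a $C^*$-subalgebra is closed.
We also use the following standard fact \cite[Lemma III.4.1]{Da}.

\medskip

\noindent
{\bfseries Lemma.}
If a $C^*$-algebra is the closure of an increasing union
of $C^*$-subalgebras $B_n$,
then each ideal $P$ of it is the closure of $\bigcup_n(P\cap B_n)$.

\section{$C^*$-correspondences and pairs of ideals}\label{SecCor}

\begin{definition}
A {\em $C^*$-correspondence} over $A$ is a right Hilbert $A$-module $X$
together with a $*$-homomorphism $\varphi$ from $A$
to the algebra $\cL(X)$ of adjointable operators.
We write $\cK(X)$ for the closed span of the operators
$\theta_{\xi,\eta}\colon\zeta\mapsto\xi\ip{\eta}{\zeta}$, and put
$$J_X=\{a\in A\mid \varphi(a)\in\cK(X),\ a\ker\varphi=0\}.$$
\end{definition}

From now on $X$ is an arbitrary $C^*$-correspondence over $A$.
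For an ideal $I$ of $A$, put $X_I=X/XI$,
and write $[\cdot]_I$ for the quotient maps of $A$ and of $X$.
We recall the usual structure of $X_I$ (cf.\ \cite[Section 2]{FMR}).
If $\{e_\lambda\}$ is an approximate unit of $I$, then
$$\|\xi-\xi e_\lambda\|^2
=\|\ip{\xi}{\xi}^{1/2}(1-e_\lambda)\|^2
\longrightarrow\|[\ip{\xi}{\xi}]_I\|.$$
As $[\ip{\xi}{\xi}]_I$ depends only on $[\xi]_I$,
the quotient norm of $[\xi]_I$ equals $\|[\ip{\xi}{\xi}]_I\|^{1/2}$.
So $X_I$ is a Hilbert $A/I$-module,
and $\xi\in XI$ exactly when $\ip{\xi}{\xi}\in I$.
Each $S\in\cL(X)$ induces an operator $[S]_I\in\cL(X_I)$, with
\begin{equation}\label{norm}
\|[S]_I\|=\sup\big\{\|[\ip{\xi}{S\eta}]_I\|\ \big|\
\xi,\eta\in X,\ \|\xi\|,\|\eta\|\leq 1\big\}.
\end{equation}
The $*$-homomorphism $S\mapsto[S]_I$
sends $\theta_{\xi,\eta}$ to $\theta_{[\xi]_I,[\eta]_I}$,
and so maps $\cK(X)$ onto $\cK(X_I)$.

\begin{definition}[{\cite[Sections 4 and 5]{Ka2}}]
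For an ideal $I$ of $A$, consider the ideals
\begin{align*}
X^{-1}(I)&=\{a\in A\mid \ip{\xi}{\varphi(a)\eta}\in I
\text{ for all }\xi,\eta\in X\},\\
J(I)&=\{a\in A\mid [\varphi(a)]_I\in\cK(X_I),\ aX^{-1}(I)\subset I\}.
\end{align*}
A pair $\omega=(I,I')$ of ideals of $A$ is a {\em $T$-pair}
if $I\subset X^{-1}(I)$ and $I\subset I'\subset J(I)$.
It is an {\em $O$-pair} if in addition $J_X\subset I'$.
Inclusions and intersections of pairs are taken componentwise.
\end{definition}

Observe that $X^{-1}(I)$ is the kernel of $a\mapsto[\varphi(a)]_I$,
and that $J(0)=J_X$.
We will use the definition in the following form
(cf.\ \cite[Lemma 5.2]{Ka2} and \cite[Definition 4.2]{Bi}).

\begin{lemma}\label{Tpair}
A pair $(I,I')$ of ideals of $A$ is a $T$-pair if and only if
\begin{enumerate}
\item[(T1)] $I=I'\cap X^{-1}(I)$, and
\item[(T2)] for each $a\in I'$ there is $k\in\cK(X)$ such that
$\ip{\xi}{(\varphi(a)-k)\eta}\in I$ for all $\xi,\eta\in X$.
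\end{enumerate}
\end{lemma}

\begin{proof}
Condition (T1) combines the three inclusions
$I\subset I'$, $I\subset X^{-1}(I)$ and $I'X^{-1}(I)\subset I$.
Since $\cK(X)$ maps onto $\cK(X_I)$,
condition (T2) says that $[\varphi(I')]_I\subset\cK(X_I)$.
\end{proof}

\section{Toeplitz algebras}\label{SecToe}

\begin{definition}
A {\em representation} of $X$ in a $C^*$-algebra $B$
consists of a $*$-homomorphism $\pi\colon A\to B$
and a linear map $t\colon X\to B$ with
$$t(\xi)^*t(\eta)=\pi(\ip{\xi}{\eta}),\qquad
\pi(a)t(\xi)=t(\varphi(a)\xi).$$
The {\em Toeplitz algebra} $\cT_X$
is generated by a universal representation.
Its {\em gauge action} $\gamma$ of the circle $\T$ is given by
$\gamma_z(\pi(a))=\pi(a)$ and $\gamma_z(t(\xi))=zt(\xi)$.
\end{definition}

Every representation satisfies $t(\xi)\pi(a)=t(\xi a)$,
and induces a $*$-homomorphism $\psi_t\colon\cK(X)\to B$ with
$\psi_t(\theta_{\xi,\eta})=t(\xi)t(\eta)^*$ \cite[Lemma 2.2]{KPW}.
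One has $\psi_t(k)t(\xi)=t(k\xi)$.

Let $(\pi,t)$ be the universal representation.
A {\em word} of length $|\mu|=n$
is a product $\mu=t(\xi_1)\cdots t(\xi_n)$.
The empty word is the unit of the unitization of $\cT_X$.
A non-empty word absorbs elements of $\pi(A)$ on either side.
Hence $\mu^*\nu$ is a word of length $|\nu|-|\mu|$ if $|\mu|<|\nu|$,
and lies in $\pi(A)$ if $|\mu|=|\nu|\geq 1$.
By this {\em cancellation rule},
$$\cT_X=\cspa\{\mu\pi(a)\nu^*\mid \mu,\nu\text{ words},\ a\in A\}.$$

\begin{lemma}\label{vacuum}
There is a linear contraction $E\colon\cT_X\to A$ such that
$E(\pi(a))=a$ and $E(t(\xi)x)=E(xt(\xi)^*)=0$
for $a\in A$, $\xi\in X$ and $x\in\cT_X$.
\end{lemma}

\begin{proof}
Let $\cT_X$ act on the Fock module
$A\oplus X\oplus(X\otimes_AX)\oplus\cdots$ in the usual way
(\cite{Pi}, \cite[Section 4]{Ka1}):
$\pi(a)$ acts by the left action on each summand,
and $t(\xi)$ sends $b\in A$ to $\xi b$
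and a tensor $\zeta$ to $\xi\otimes\zeta$.
Let $E(x)\in\cL(A)$ be the compression of $x$ to the summand $A$,
and regard $A$ as a $C^*$-subalgebra of $\cL(A)$.
Since $t(\xi)^*$ vanishes on this summand, the stated formulas hold.
They show that $E$ maps each $\mu\pi(a)\nu^*$,
and hence all of $\cT_X$, into $A$.
\end{proof}

In particular $\pi$ and $t$ are isometric.
We regard $A$ and $X$ as subsets of $\cT_X$,
so that $\ip{\xi}{\eta}=\xi^*\eta$ and $\varphi(a)\xi=a\xi$,
and we write $\psi$ for $\psi_t$.

\begin{definition}
We put $K=\psi(\cK(X))=XX^*$ and
\begin{align*}
C_n&=\cspa\{\mu a\nu^*\mid a\in A,\ |\mu|=|\nu|\leq n\},
\qquad C=\overline{\textstyle\bigcup_nC_n},\\
C_+&=\cspa\{\mu a\nu^*\mid a\in A,\ |\mu|=|\nu|\geq 1\}.
\end{align*}
\end{definition}

By the cancellation rule these are $C^*$-subalgebras, and
$$C_0=A,\qquad X^*C_{n+1}X\subset C_n,\qquad AK,\,KA\subset K\subset C_+.$$
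Lemma \ref{vacuum} gives $E(C_+)=0$, and $x-E(x)\in C_+$ for $x\in C$.
The contraction $\Phi(x)=\int_\T\gamma_z(x)\,dz$
fixes $\mu a\nu^*$ if $|\mu|=|\nu|$ and kills it otherwise.
So it is a projection of $\cT_X$ onto $C$.

\begin{lemma}\label{core}
Let $P,Q$ be ideals of $\cT_X$, with $P$ gauge-invariant.
If $P\cap C_n\subset Q$ for all $n$, then $P\subset Q$.
\end{lemma}

\begin{proof}
The lemma in the introduction gives $P\cap C\subset Q$.
For positive $x\in P$ we get $\Phi(x)\in P\cap C\subset Q$.
Thus the continuous positive function $z\mapsto\gamma_z(x)+Q\in\cT_X/Q$
has integral zero, and so it vanishes at $z=1$.
\end{proof}

\section{$T$-pairs associated with ideals}\label{SecPair}

\begin{definition}
For an ideal $P$ of $\cT_X$, let $\omega_P=(I_P,I_P')$
be the pair of ideals of $A$ given by
$$I_P=A\cap P,\qquad I_P'=A\cap(P+K).$$
\end{definition}

The next lemma is the criterion mentioned in the introduction.
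It does not require gauge invariance.

\begin{lemma}\label{key}
Let $P$ be an ideal of $\cT_X$ and $x\in C$.
Then $x\in P$ if and only if $E(x)\in I_P'$ and $X^*xX\subset P$.
\end{lemma}

\begin{proof}
Let $\{u_\lambda\}$ be an approximate unit of $K$.
For $\xi\in X$ we have
$\|\xi-u_\lambda\xi\|^2=\|(1-u_\lambda)\xi\xi^*(1-u_\lambda)\|\to 0$,
so $\{u_\lambda\}$ is also an approximate unit of $C_+$.
Write $x=a+y$ with $a=E(x)$ and $y\in C_+$.

If $x\in P$, then $X^*xX\subset P$, and
$$a=x-\lim_\lambda yu_\lambda
=\lim_\lambda\big((x-xu_\lambda)+au_\lambda\big)\in P+K.$$
Conversely, suppose that $a=p+k$ with $p\in P$, $k\in K$,
and that $X^*xX\subset P$.
Then $x'=x-p=k+y$ lies in $C_+$ and satisfies $X^*x'X\subset P$.
Hence $Kx'K\subset P$, and $x'=\lim_\lambda u_\lambda x'u_\lambda\in P$.
Therefore $x\in P$.
\end{proof}

\begin{proposition}\label{pair}
For ideals $P,Q$ of $\cT_X$, the pair $\omega_P$ is a $T$-pair,
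and $\omega_{P\cap Q}=\omega_P\cap\omega_Q$.
\end{proposition}

\begin{proof}
For $x\in A$, Lemma \ref{key} reads $I_P=I_P'\cap X^{-1}(I_P)$,
which is (T1).
If $a\in I_P'$, choose $k\in\cK(X)$ with $a-\psi(k)\in P$.
Then $\ip{\xi}{(\varphi(a)-k)\eta}=\xi^*(a-\psi(k))\eta$
lies in $A\cap P$, which is (T2).

In the second assertion,
only $I_P'I_Q'\subset I_{P\cap Q}'$ needs an argument.
Let $a,b\in A$ and $k,l\in K$ satisfy $a-k\in P$ and $b-l\in Q$.
The product $(a-k)(b-l)$ lies in $P\cap Q$ and in $ab+K$,
so $ab\in I_{P\cap Q}'$.
\end{proof}

\begin{proposition}\label{unique}
Let $P,Q$ be ideals of $\cT_X$, with $P$ gauge-invariant.
Then $P\subset Q$ if and only if $\omega_P\subset\omega_Q$.
\end{proposition}

\begin{proof}
Necessity is obvious.
Assume $\omega_P\subset\omega_Q$.
Then $P\cap C_0=I_P\subset Q$.
Suppose that $P\cap C_n\subset Q$, and let $x\in P\cap C_{n+1}$.
We have $X^*xX\subset P\cap C_n\subset Q$,
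and $E(x)\in I_P'\subset I_Q'$ by Lemma \ref{key}.
The same lemma, applied to $Q$, gives $x\in Q$.
Thus $P\cap C_n\subset Q$ for all $n$, and Lemma \ref{core} applies.
\end{proof}

\section{Ideals associated with $T$-pairs}\label{SecIdeal}

In this section $\omega=(I,I')$ is a given $T$-pair.
By Lemma \ref{key}, an ideal with this pair must meet $A+K$
in the following set $D_\omega$.

\begin{definition}\label{DefQ}
We put
\begin{align*}
D_\omega&=\{d\in A+K\mid E(d)\in I',\ X^*dX\subset I\},\\
Q_\omega&=\cspa\{\mu d\nu^*\mid \mu,\nu\text{ words},\ d\in D_\omega\}.
\end{align*}
\end{definition}

\begin{lemma}\label{Qideal}
The space $Q_\omega$ is a gauge-invariant ideal of $\cT_X$
with $I\subset Q_\omega$ and $E(Q_\omega)\subset I'$.
\end{lemma}

\begin{proof}
The set $D_\omega$ is self-adjoint,
is stable under multiplication by $A$, and contains $I$ by (T1).
For $d\in D_\omega$ and $\xi\in X$, the element $\zeta=d\xi$ lies in $X$
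and satisfies $\zeta^*\zeta=\zeta^*d\xi\in I$.
Hence
\begin{equation}\label{shift}
d\xi\in XI\subset XD_\omega.
\end{equation}
Let $y=\mu d\nu^*$ be one of the elements spanning $Q_\omega$,
and let $a\in A$, $\xi\in X$.
Then $ya$ and $y\xi^*$ are of the same form.
So is $y\xi$ if $\nu$ is non-empty, by the cancellation rule.
If $\nu$ is empty, then $y\xi\in Q_\omega$ by \eqref{shift}.
Thus $Q_\omega$ is a right ideal, and being self-adjoint it is an ideal.
Finally $\gamma_z(y)=z^{|\mu|-|\nu|}y$,
and $E(y)$ is either $0$ or $E(d)\in I'$.
\end{proof}

\begin{proposition}\label{exist}
The $T$-pair of $Q_\omega$ is $\omega$.
\end{proposition}

\begin{proof}
Write $Q=Q_\omega$.
If $a\in A$ and $a-k\in Q$ for some $k\in K$, then $a=E(a-k)\in I'$.
If $a\in I'$, then (T2) provides $k\in K$ with $a-k\in D_\omega\subset Q$.
Hence $I_Q'=I'$, and so $I\subset I_Q\subset I'$.

It remains to prove $I_Q\subset I$.
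By (T1), the restriction of the $*$-homomorphism $a\mapsto[\varphi(a)]_I$
to $I_Q$ has kernel $I$.
It therefore induces an isometry on $I_Q/I$, and \eqref{norm} gives
$$\|[a]_I\|=\sup_{\|\xi\|,\|\eta\|\leq 1}\|[\xi^*a\eta]_I\|
\qquad(a\in I_Q).$$
Since $\xi^*a\eta$ is again in $I_Q$, this identity can be iterated.
For every $n\geq 1$ we obtain
\begin{equation}\label{iterate}
\|[a]_I\|=\sup_{\alpha,\beta}\|[\alpha^*a\beta]_I\|\qquad(a\in I_Q),
\end{equation}
where $\alpha,\beta$ run through the products
of $n$ elements of the unit ball of $X$.

Let $a\in I_Q$ and $\e>0$.
Approximating $a$ by a sum of spanning elements of $Q$ and applying $\Phi$,
we find a finite sum $y=\sum_j\mu_jd_j\nu_j^*$
with $d_j\in D_\omega$, $|\mu_j|=|\nu_j|$ and $\|a-y\|<\e$.
Take $n$ larger than all $|\mu_j|$,
and let $\alpha,\beta$ be as in \eqref{iterate}.
Then $\mu_j^*\alpha$ and $\nu_j^*\beta$ are non-empty words of equal length.
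Since $X^*D_\omega X\subset I$ and $X^*IX\subset I$, it follows that
$$\alpha^*y\beta=\sum_j(\mu_j^*\alpha)^*d_j(\nu_j^*\beta)\in I.$$
Hence $\|[\alpha^*a\beta]_I\|\leq\|\alpha^*(a-y)\beta\|<\e$,
and \eqref{iterate} gives $\|[a]_I\|\leq\e$.
As $\e$ was arbitrary, $a\in I$.
\end{proof}

\section{Gauge-invariant ideals of $\cT_X$ and $\cO_X$}\label{SecMain}

\begin{proposition}[{\cite[Proposition 8.8]{Ka2}}]\label{toeplitz}
The map $Q\mapsto\omega_Q$ is a bijection
from the gauge-invariant ideals of $\cT_X$ onto the $T$-pairs of $X$,
with inverse $\omega\mapsto Q_\omega$.
Both maps preserve inclusions and intersections.
\end{proposition}

\begin{proof}
The map takes values in the $T$-pairs by Proposition \ref{pair}.
By Proposition \ref{unique} it preserves and reflects inclusions,
and so is injective.
By Lemma \ref{Qideal} and Proposition \ref{exist} it is surjective,
with the stated inverse.
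It preserves intersections by Proposition \ref{pair},
and hence so does its inverse.
\end{proof}

\begin{definition}
A representation $(\pi,t)$ is {\em covariant}
if $\pi(a)=\psi_t(\varphi(a))$ for $a\in J_X$.
Let $N$ be the ideal of $\cT_X$ generated by the elements
$a-\psi(\varphi(a))$ with $a\in J_X$,
and let $q$ be the quotient map onto $\cO_X=\cT_X/N$.
The restrictions $\pi_X$ and $t_X$ of $q$ to $A$ and $X$
form the universal covariant representation.
For an ideal $P$ of $\cO_X$, we put
$$\omega_P=\Big(\pi_X^{-1}(P),\
\pi_X^{-1}\big(P+\psi_{t_X}(\cK(X))\big)\Big).$$
\end{definition}

The generators of $N$ are fixed by $\gamma$,
so the gauge action descends to $\cO_X$.
Since $\psi_{t_X}=q\circ\psi$, we have $\omega_P=\omega_{q^{-1}(P)}$.

\begin{lemma}\label{cov}
An ideal $Q$ of $\cT_X$ contains $N$
if and only if $\omega_Q$ is an $O$-pair.
\end{lemma}

\begin{proof}
For $a\in J_X$, the element $x=a-\psi(\varphi(a))\in C$
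satisfies $E(x)=a$ and $xX=0$.
By Lemma \ref{key}, it lies in $Q$ exactly when $a\in I_Q'$.
\end{proof}

We arrive at the main theorem.

\begin{theorem}[{\cite[Theorem 8.6]{Ka2}}]\label{main}
Let $X$ be a $C^*$-correspondence over a $C^*$-algebra $A$.
The map $P\mapsto\omega_P$ is a bijection
from the gauge-invariant ideals of $\cO_X$ onto the $O$-pairs of $X$,
with inverse $\omega\mapsto P_\omega=q(Q_\omega)$.
Both maps preserve inclusions and intersections.
\end{theorem}

\begin{proof}
The map $P\mapsto q^{-1}(P)$ identifies
the gauge-invariant ideals of $\cO_X$
with those of $\cT_X$ which contain $N$,
and it respects inclusions, intersections and pairs.
Now apply Proposition \ref{toeplitz} and Lemma \ref{cov}.
\end{proof}

\begin{remark}
In the definition of $N$ one may replace $J_X$
by any ideal $J$ with $\varphi(J)\subset\cK(X)$.
The same proof then matches the gauge-invariant ideals
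of the relative Cuntz-Pimsner algebra $\cO(J,X)$
with the $T$-pairs satisfying $J\subset I'$,
which is \cite[Proposition 11.9]{Ka2}.
\end{remark}

As in \cite{Ka2}, intersections are those of two ideals or two pairs.
The assertion does not extend to infinite families.

\begin{example}
Let $A=c_0\oplus\C$ and $X=c_0\oplus 0$,
with $\varphi(f,\lambda)=\lambda\id_X$.
Then $J_X=0$.
For $I_n=\{(f,0)\mid f(n)=0\}$ we have
$X^{-1}(I_n)=c_0\oplus 0$ and $X_{I_n}\cong\C$,
so $(I_n,I_n+(0\oplus\C))$ is an $O$-pair.
The intersection of these pairs is $(0,0\oplus\C)$,
which violates (T2) because $\id_X$ is not compact.
\end{example}

The injectivity of $\pi_X$ and the uniqueness theorem,
which are inputs in \cite{Ka2}, now follow.

\begin{corollary}[{cf.\ \cite[Theorem 6.4]{Ka1},
\cite[Proposition 7.14]{Ka2}}]\label{GIUT}
The map $\pi_X$ is injective, and $\pi_X^{-1}(\psi_{t_X}(\cK(X)))=J_X$.
Let $(\pi,t)$ be a representation such that $\pi$ is injective
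and the kernel $Q$ of $\cT_X\to C^*(\pi,t)$ is gauge-invariant.
Then $Q\subset N$, with equality if $(\pi,t)$ is covariant.
\end{corollary}

\begin{proof}
The pair $(0,J_X)$ is the smallest $O$-pair,
so it belongs to the zero ideal of $\cO_X$.
This is the first assertion.
For the second, $I_Q=0$ implies $I_Q'\subset J(0)=J_X$.
Hence $\omega_Q\subset\omega_N$, and $Q\subset N$ by Proposition \ref{unique}.
Covariance means that $N\subset Q$.
\end{proof}

\section{Quotients by gauge-invariant ideals}\label{SecQuot}

In \cite{Ka2}, the ideal $P_\omega$ is defined as the kernel
of a map from $\cO_X$ to the $C^*$-algebra
of another correspondence $X_\omega$.
We show that the two definitions agree.
Let $\omega=(I,I')$ be a $T$-pair.

\begin{definition}[{\cite[Section 6]{Ka2}}]
With coordinatewise operations,
\begin{align*}
A_\omega&=\{([a]_I,[b]_{I'})\mid a,b\in A,\ a-b\in J(I)\},\\
X_\omega&=\{([\xi]_I,[\eta]_{I'})\mid \xi,\eta\in X,\ \xi-\eta\in XJ(I)\}
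\end{align*}
are a $C^*$-algebra and a Hilbert module over it.
For $S\in\cL(X)$, let $S_\omega$ be the restriction
of $[S]_I\oplus[S]_{I'}$ to $X_\omega$.
The left action of $A_\omega$ is
$\varphi_\omega([a]_I,[b]_{I'})=\varphi(a)_\omega$.
\end{definition}

Since $I\subset I'$, we have $S_\omega=0$ exactly when $[S]_I=0$.
So $\varphi_\omega$ is well defined,
and its kernel consists of the elements $([a]_I,[b]_{I'})$ of $A_\omega$
with $a\in X^{-1}(I)$.
Put $a_\omega=([a]_I,[a]_{I'})$ and $\xi_\omega=([\xi]_I,[\xi]_{I'})$,
and let $(\sigma,s)$ be the universal covariant representation of $X_\omega$.
The maps $a\mapsto\sigma(a_\omega)$ and $\xi\mapsto s(\xi_\omega)$
form a representation of $X$,
and so induce a gauge-equivariant $*$-homomorphism
$\rho\colon\cT_X\to\cO_{X_\omega}$.
From $(\theta_{\xi,\eta})_\omega=\theta_{\xi_\omega,\eta_\omega}$
we get $k_\omega\in\cK(X_\omega)$ and $\rho(\psi(k))=\psi_s(k_\omega)$
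for $k\in\cK(X)$.

\begin{proposition}
The map $\rho$ is surjective, and its kernel is $Q_\omega$.
Consequently, for an $O$-pair $\omega$,
it induces a surjection $\cO_X\to\cO_{X_\omega}$ with kernel $P_\omega$.
\end{proposition}

\begin{proof}
For $a\in J(I)$, put $a^\circ=([a]_I,0)\in A_\omega$,
and choose $k\in\cK(X)$ with $[k]_I=[\varphi(a)]_I$.
Then $\varphi_\omega(a^\circ)=k_\omega$ is compact,
and $a^\circ\ker\varphi_\omega=0$ because $aX^{-1}(I)\subset I$.
Hence
\begin{equation}\label{circ}
a^\circ\in J_{X_\omega},\qquad
\sigma(a^\circ)=\psi_s(k_\omega)\in\rho(K).
\end{equation}
The algebra $A_\omega$ is spanned by the elements $b_\omega$ and $a^\circ$,
and $X_\omega$ is the closed span
of the elements $\xi_\omega$ and $\xi_\omega a^\circ$.
So $\rho$ is surjective.

The kernel $Q$ of $\rho$ is gauge-invariant,
and by Proposition \ref{toeplitz} it suffices to show $\omega_Q=\omega$.
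We apply the first assertion of Corollary \ref{GIUT} to $X_\omega$.
Since $\sigma$ is injective, $I_Q=I$.
If $a\in I'$, then $a_\omega=a^\circ$,
and \eqref{circ} gives $a\in I_Q'$.
Conversely, let $a\in I_Q'$.
Then $a\in J(I)$ by Proposition \ref{pair},
and $a_\omega\in J_{X_\omega}$
because $\sigma(a_\omega)\in\rho(K)\subset\psi_s(\cK(X_\omega))$.
Therefore
$$(0,[a]_{I'})=a_\omega-a^\circ\in J_{X_\omega}\cap\ker\varphi_\omega=0,$$
that is, $a\in I'$.
\end{proof}

\end{document}
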